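\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\BX}{{\bf X}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Supremum Location via Concavity]{A Short Proof of the Spectral
Representation for the Supremum Location of Self-similar Processes with
Stationary Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen proved that, for a self-similar process with stationary increments, the
law of the location of the supremum over $[0,1]$ is a mixture of two boundary
atoms and an explicit one-parameter family of densities. We give a short proof
that uses no point process. A pathwise inequality between the supremum
locations in four intervals shows, in one step, that there is a density $f$ in
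$(0,1)$ and that $t(1-t)f(t)$ is concave. Shen's representation is then the
usual expansion of a concave function in tent functions. The supremum need not
be attained at a unique point, and the proof applies to other random locations
as well.
\end{abstract}

\maketitle

\section{Introduction}

Self-similar processes with stationary increments, abbreviated \textit{ss,si},
include the fractional Brownian motions and the strictly stable L\'evy
processes; see \cite{EM} for background. Let $\tau$ be the location of the
supremum of such a process over $[0,1]$. For Brownian motion $\tau$ follows the
arcsine law. Explicit formulas are rare in general, but the two symmetries
alone restrict the law of $\tau$ severely. Molchan and Khokhlov \cite{MK}
showed that it has a continuous density $f$ in $(0,1)$, and compared the values
of $f$ at different points. Shen \cite[Theorem 3.6]{Shen18} discovered that $f$
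is always a mixture of the probability densities
\begin{equation}\label{e:basis}
f_v(t)=\frac1{h(v)}\min\left\{\frac vt,\frac{1-v}{1-t}\right\},
\qquad 0<t,v<1,
\end{equation}
where $h(v)=-v\ln v-(1-v)\ln(1-v)$ is the normalizing constant.

The proof in \cite{Shen18} starts from the existence of a c\`adl\`ag density,
obtained in \cite{Shen16}. It builds a planar point process from the local
maxima of the path, excludes points at infinity by a dense-or-empty dichotomy
for invariant random sets, factorizes the mean measure, and identifies $f(t)$
with the mass of a quadrant. Luo, Shen and Shen \cite{LSS} later extended the
point process method to random locations compatible with a general flow. We
know of no other proof of the representation.

In this paper we prove it without any of these steps. The function
$t(1-t)f_v(t)$ is a tent with its peak at $v$, so the theorem amounts to the
concavity of $t(1-t)f(t)$. We obtain this concavity, together with the
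existence of $f$, by moving the two endpoints of the interval separately and
taking a mixed second derivative. The only result we quote is the classical
fact that a generalized function with nonpositive second derivative is concave.

Two ingredients come from earlier work. Property (R) below is the ``stability
under restriction'' of Samorodnitsky and Shen \cite{SS}. Testing the law of a
random location against a smooth function while the interval moves is a device
used in \cite{LSS}, there to first order and in combination with the point
process. What we add is the four-interval inequality \eqref{e:four} and its
link to concavity.

Section \ref{s:settings} fixes the notation and Section \ref{s:main} contains
the whole proof. Section \ref{s:point} is a supplement, which recovers the
point process formula of \cite{Shen18} as well.

\section{Basic Settings}\label{s:settings}

Let $\BX=\{X(t)\}_{t\in\R}$ be a real-valued process with c\`adl\`ag paths. We
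assume that it is $ss,si$: for some $H\ge0$ and all $c>0$ and $a\in\R$,
\[
\{X(ct)\}\stackrel d=\{c^HX(t)\},\qquad
\{X(a+t)-X(a)\}\stackrel d=\{X(t)-X(0)\}.
\]
As in \cite{Shen18}, suprema are located using the upper semicontinuous path
$X^*(t)=X(t-)\vee X(t)$. On a compact interval $I=[a,b]$ this path attains its
maximum $M(a,b)$ on a nonempty compact set. Let $\tau(I)$ be the leftmost point
of that set, and put $\tau=\tau([0,1])$. These are measurable functions of
$\{X(q)\}_{q\in\mathbb Q}$, because
\[
M(a,b)=\inf_{n\ge1}\ \sup\{X(q):q\in\mathbb Q,\ a-1/n<q<b+1/n\},
\]
and, for $t\in[a,b]$, $\tau([a,b])\le t$ exactly when $M(a,t)=M(a,b)$.

We need only two properties of these locations.
\begin{itemize}
\item[(R)] If $J\subseteq I$ and $\tau(I)\in J$, then $\tau(J)=\tau(I)$.
\item[(A)] $\tau([a,b])\stackrel d=a+(b-a)\tau$ for all $a<b$.
\end{itemize}
Property (R) is immediate from the definition. Property (A) holds because
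$\{X(a+(b-a)t)-X(a)\}$ has the law of $\{(b-a)^H(X(t)-X(0))\}$, and neither
adding a constant to a path nor multiplying it by a positive constant moves its
maximizers.

Write $C_c^\infty(0,1)$ for the smooth functions on $\R$ with compact support
in $(0,1)$. The classical fact mentioned in the introduction is the following
\cite[Theorem 4.1.6]{Hor}.
\begin{itemize}
\item[(C)] Let $\lambda$ be a finite Borel measure on $(0,1)$ such that
$\int\varphi''\,d\lambda\le0$ for all nonnegative
$\varphi\in C_c^\infty(0,1)$. Then $\lambda$ has a concave density $g$, and
$m=-g''$, in the sense of generalized functions, is a nonnegative locally
finite measure on $(0,1)$.
\end{itemize}
To recall the reason: $-\lambda''$ is a nonnegative generalized function, hence
a measure $m$. Integrating $-m$ twice gives a concave function with the same
second derivative as $\lambda$, so the two differ by an affine function.

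\section{Supremum location of ss,si processes}\label{s:main}

All the probability in the proof is contained in the next lemma.

\begin{lemma}\label{l:key}
For every nonnegative $\varphi\in C_c^\infty(0,1)$,
\[
E\big[\tau(1-\tau)\varphi''(\tau)\big]\le0 .
\]
\end{lemma}

\begin{proof}
Put $\tau_{x,y}=\tau([-x,1+y])$ for $x,y\ge0$. For every path and every
$\varepsilon>0$,
\begin{equation}\label{e:four}
\varphi(\tau_{\varepsilon,0})+\varphi(\tau_{0,\varepsilon})
\le\varphi(\tau_{\varepsilon,\varepsilon})+\varphi(\tau_{0,0}).
\end{equation}
Indeed, $\tau_{\varepsilon,\varepsilon}$ lies in $[-\varepsilon,1]$ or in
$[0,1+\varepsilon]$, so by (R) it equals one of the two locations on the left.
The other one either lies in $[0,1]$, and then equals $\tau_{0,0}$ by (R), or
lies outside $[0,1]$, where $\varphi$ vanishes.

By (A), the expectation of $\varphi(\tau_{x,y})$ is
\[
\Phi(x,y)=E\,\varphi\big(\tau-x(1-\tau)+y\tau\big).
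\]
Since $\tau$ and each derivative of $\varphi$ are bounded, $\Phi$ is smooth on
$\R^2$ and can be differentiated under the expectation. Hence \eqref{e:four}
gives
\begin{align*}
0&\le\lim_{\varepsilon\downarrow0}
\frac{\Phi(\varepsilon,\varepsilon)-\Phi(\varepsilon,0)
-\Phi(0,\varepsilon)+\Phi(0,0)}{\varepsilon^2}\\
&=\partial_x\partial_y\Phi(0,0)
=-E\big[\tau(1-\tau)\varphi''(\tau)\big].\qedhere
\end{align*}
\end{proof}

We can now prove Shen's theorem. The assumption that the supremum over $[0,1]$
is almost surely attained only once (Assumption U in \cite{Shen18}) is not
needed.

\begin{theorem}\label{t:spectral}
Let $\BX$ be an $ss,si$ process with c\`adl\`ag paths. In $(0,1)$ the law of
$\tau$ has a continuous density $f$, and $g(t)=t(1-t)f(t)$ is concave with
$g(0+)=g(1-)=0$. Moreover,
\begin{equation}\label{e:spectral}
f(t)=\int_{(0,1)}f_v(t)\,\mu_1(dv)\qquad\text{for every }t\in(0,1),
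\end{equation}
where $f_v$ is given by \eqref{e:basis} and $\mu_1=-h\,g''$ is a
sub-probability measure on $(0,1)$, of total mass $P(0<\tau<1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:key} and (C), the measure $t(1-t)P(\tau\in dt)$ on $(0,1)$ has
a concave density $g\ge0$. So $\tau$ has the continuous density
$f(t)=g(t)/(t(1-t))$ there. The limits $g(0+)$ and $g(1-)$ exist by concavity,
and they are zero because $f$ is integrable.

It remains to expand $g$ in tents. Let $m=-g''$. For $0<a<t<b<1$,
\[
g(t)=\frac{(b-t)g(a)+(t-a)g(b)}{b-a}
+\int_{(a,b)}\frac{((t\wedge v)-a)(b-(t\vee v))}{b-a}\,m(dv),
\]
since both sides have second derivative $-m$ in $(a,b)$ and the same limits at
$a$ and $b$. As $a\downarrow0$ and $b\uparrow1$, the first term tends to zero
and the integrand increases to $(t\wedge v)(1-(t\vee v))=t(1-t)h(v)f_v(t)$.
Monotone convergence gives \eqref{e:spectral} with $\mu_1(dv)=h(v)\,m(dv)$.
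Finally, each $f_v$ has integral one, so integrating \eqref{e:spectral} over
$t$ gives $\mu_1((0,1))=P(0<\tau<1)$.
\end{proof}

Being continuous, $f$ is the derivative of the distribution function of $\tau$
at every point of $(0,1)$, so it is the version of the density used in
\cite{Shen18}. The comparison inequality of \cite{MK} and the entropy bound of
\cite[Corollary 3.7]{Shen18} both follow from the fact that $g$ lies above its
chords.

\begin{corollary}
For all $s,t\in(0,1)$,
\[
f(t)\le f(s)\max\left\{\frac st,\frac{1-s}{1-t}\right\}
\qquad\text{and}\qquad f(t)\le\frac1{h(t)}.
\]
\end{corollary}

\begin{proof}
As $g$ is concave and nonnegative, $g(s)\ge g(t)\min\{s/t,(1-s)/(1-t)\}$. This
reads $f(s)\ge f(t)h(t)f_t(s)$, which is the first inequality. Integrating it
over $s$ gives the second.
\end{proof}

The extension to other random locations in \cite{Shen18} requires no further
work. Suppose that random variables $\tau(I)\in I\cup\{\infty\}$, indexed by
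the nondegenerate compact intervals, satisfy (R) and (A), and that
$\tau(I)=\infty$ implies $\tau(J)=\infty$ for all $J\subseteq I$. Set
$\varphi(\infty)=0$. If $\tau_{\varepsilon,\varepsilon}=\infty$, all four terms
of \eqref{e:four} vanish, and otherwise its proof is unchanged. With the
expectations involving $\tau$ restricted to $\{\tau<\infty\}$, all the results
of this section follow as before. This covers the intrinsic location
functionals \cite{SS} of $\BX$ that are compatible with vertical shifts and
with scaling. One example is the location of the largest jump, which is the
leftmost maximizer of $|X(t)-X(t-)|$.

\section{The point process of local maxima}\label{s:point}

The proof of the representation is complete. Since \cite[Theorem 3.5]{Shen18}
also expresses $f$ through the local maxima of the path, we show how to recover
that formula. The two-sided estimate \eqref{e:sandwich} below is Shen's. With
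Theorem \ref{t:spectral} available, it can be used without the dichotomy and
the factorization.

Return to the supremum location. For $s\in\R$ define, with
$\inf\emptyset=\infty$,
\begin{align*}
l(s)&=\inf\{u>0:X^*(s-u)\ge X^*(s)\},\\
r(s)&=\inf\{u>0:X^*(s+u)\ge X^*(s)\},
\end{align*}
and for Borel sets $A\subseteq(0,\infty]^2$ let
\[
\nu(A)=E\,\#\{s\in[0,1]:(l(s),r(s))\in A\}.
\]
The count is measurable. Indeed, every point counted is $\tau([a,b])$ for some
rational $a<b$; moreover $l(s)>u$ exactly when $M(s-u,s-u/n)<M(s,s)$ for all
$n\ge2$, and similarly for $r$.

\begin{proposition}
Suppose that $X^*$ almost surely has a unique maximizer in $[0,1]$. Then $\nu$
is concentrated on $(0,\infty)^2$, and
\[
f(t)=\nu\big([t,\infty)\times[1-t,\infty)\big),\qquad 0<t<1.
\]
\end{proposition}

\begin{proof}
For $x,y>0$ let $S_{x,y}=\{s\in\R:l(s)>x,\ r(s)>y\}$. Its points are at least
$x\wedge y$ apart, and its law is translation invariant. Its mean measure is
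therefore Lebesgue measure multiplied by the finite constant
$N(x,y)=\nu((x,\infty]\times(y,\infty])$. By self-similarity $S_{cx,cy}$ has
the law of $cS_{x,y}$, so $N(cx,cy)=N(x,y)/c$. As $N$ is nonincreasing in each
variable, $N(x',y')$ lies between $N(x,y)/c$ and $cN(x,y)$ whenever $c>1$ and
$x'/x,\,y'/y\in[1/c,c]$. Thus $N$ is continuous, and in particular
$N(x,y)=\nu([x,\infty]\times[y,\infty])$.

Let $0<a<b<1$. Any point of $S_{b,1-a}\cap(a,b)$ equals $\tau$. Conversely, if
$\tau\in(a,b)$ is the unique maximizer, then $\tau\in S_{a,1-b}$. Taking
expectations,
\begin{equation}\label{e:sandwich}
N(b,1-a)\le\frac1{b-a}\int_a^bf(s)\,ds\le N(a,1-b).
\end{equation}
Letting $a,b\to t$ gives $f(t)=N(t,1-t)$. Finally, for $y>0$,
\[
\nu\big(\{\infty\}\times(y,\infty]\big)
\le N\Big(\frac{ty}{1-t},\,y\Big)=\frac{g(t)}{ty}\longrightarrow0
\qquad\text{as }t\uparrow1,
\]
so $\nu$ does not charge $\{l=\infty\}$. In the same way, $g(0+)=0$ shows that
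it does not charge $\{r=\infty\}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{EM}
P. Embrechts and M. Maejima, \emph{Selfsimilar Processes}, Princeton
University Press, 2002.

\bibitem{Hor}
L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I},
2nd ed., Springer, 1990.

\bibitem{LSS}
S. Luo, J. Shen and Y. Shen, \emph{A Noether theorem for random locations},
arXiv:1811.03490 (2018).

\bibitem{MK}
G. Molchan and A. Khokhlov, \emph{Small values of the maximum for the integral
of fractional Brownian motion}, J. Stat. Phys. \textbf{114} (2004), 923--946.
See Theorem 3 of arXiv:math/0212281.

\bibitem{SS}
G. Samorodnitsky and Y. Shen, \emph{Intrinsic location functionals of
stationary processes}, Stochastic Process. Appl. \textbf{123} (2013),
4040--4064.

\bibitem{Shen16}
Y. Shen, \emph{Random locations, ordered random sets and stationarity},
Stochastic Process. Appl. \textbf{126} (2016), 906--929.

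\bibitem{Shen18}
Y. Shen, \emph{Location of the path supremum for self-similar processes with
stationary increments}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54}
(2018), 2349--2360. Numbering, hypotheses and the description of the proof
refer to the April 2016 version, arXiv:1604.04645.

\end{thebibliography}

\end{document}
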